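\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\wb}{\overline{w}}
\DeclareMathOperator{\Arccos}{Arccos}

\begin{document}
\title{The simple cyclic $p$-roots of index 3,\\ found from a single cubic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Equations that are invariant under a cyclic shift are often best written in
coordinates in which the shift is diagonal. For the simple cyclic $p$-roots of
index 3, such coordinates reduce the whole problem, by way of two $2\times2$
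linear systems, to one cubic equation, and this cubic factors. We obtain in
this way a short proof, free of machine computation, of the main theorem of
Bj\"orck and Haagerup \cite[Theorem 4.1]{BH}: for each prime
$p\equiv1\pmod 6$ there are exactly 20 such roots, 12 unimodular and 8 real,
and they are given by explicit formulas. The unimodular ones describe the
circulant complex Hadamard matrices of order $p$ whose first row is constant
on the cosets of the cubic residues.

The case of index 2 is due to Bj\"orck \cite{Bj}; see also \cite{HJ,MW} and
the account in \cite[Section 3.3]{Sz}. For any index $k$, Haagerup
\cite[Theorem 7.1]{Ha} showed that the number of simple roots, counted with
multiplicity, is $\binom{2k}{k}$. This count does not give the roots, nor
does it show that they are distinct. The only earlier proof of the index 3
theorem that we know is the one in \cite{BH}. There the cofactors of a matrix
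of rank at most two yield a $4\times4$ linear system with polynomial entries
for the symmetric and alternating functions of three auxiliary quantities
$h_j$. Its determinant and kernels are found with the help of computer
algebra, the $h_j$ are obtained by the trigonometric solution of a cubic, and
the candidates recovered from them are finally checked to be solutions. In the
proof below the $h_j$ need not be determined first, and existence comes from
reading the elimination backwards.

Our coordinates appear in real form in \cite[Lemmas 4.3--4.5]{BH}, where they
are used after the $h_j$ have been found. Treating a sequence and its
reciprocal as independent unknowns is a device of \cite[Section 2]{Ha}.
Expansion in multiplicative characters is classical, and has been applied to
related problems in \cite{Be,FI}. What we add is the elimination in
Section~\ref{sec-red} and the factorization in Lemma~\ref{factor}. Apart from
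the theorem of Gauss, which serves to write down the equations, no outside
result is used. Sections \ref{sec-def} and \ref{sec-num} set up the problem,
and Sections \ref{sec-red} and \ref{sec-sol} contain the proof.

\section{Definitions and statement of the problem}
\label{sec-def}

Throughout, $p$ is a prime with $p\equiv1\pmod6$. Let $x=(x_m)_{m\in\bZ_p}$
be a sequence of non-zero complex numbers with $x_0=1$. The sequence of
quotients $z_m=x_{m+1}/x_m$ is a \emph{cyclic $p$-root} if
\begin{equation}
\label{cyc}
\sum_{m\in\bZ_p}\frac{x_{m+k}}{x_m}=0,\qquad k\in\bZ_p\setminus\{0\}.
\end{equation}
Fix a primitive root $g$ modulo $p$, let $G_0$ be the group of cubes in
$\bZ_p^*$, and put $G_j=g^jG_0$. The subscripts of $G_j$, $c_j$, $h_j$ and
$w_j$ are always read modulo 3.

\begin{definition}
A cyclic $p$-root is \emph{simple of index} 3 if $x$ takes a constant value
$c_j$ on each coset $G_j$.
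\end{definition}

Let $n_{rs}$ be the number of $n\in G_r$ with $n+1\in G_s$. Suppose that
$x=c_j$ on $G_j$ for each $j$, and consider \eqref{cyc} for some $k\in G_j$.
Since $-1\in G_0$, the terms $m=0$ and $m=-k$ contribute $c_j+1/c_j$. Writing
$m=kn$ in the other terms, we see, as in \cite{Bj}, that \eqref{cyc} is
equivalent to
\begin{equation}
\label{cyc3}
c_j+\frac1{c_j}+\sum_{r,s=0}^2n_{rs}\frac{c_{j+s}}{c_{j+r}}=0,\qquad j=0,1,2.
\end{equation}
The \emph{main problem} is to find all solutions
$c=(c_0,c_1,c_2)\in(\bC\setminus\{0\})^3$ of these equations.

\section{Number theoretic background}
\label{sec-num}

The numbers $n_{rs}$ are known from \cite[Article 358]{Ga}; see also
\cite[Chapter 2]{BEW}.

\begin{proposition}[Gauss]
There are unique integers $A\equiv1\pmod3$ and $B>0$ with $4p=A^2+27B^2$. One
has $n_{rs}=n_{sr}$ and $n_{00}+n_{11}+n_{22}=(p-4)/3$, and for a suitable
choice of $g$,
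\begin{equation}
\label{nrs}
n_{12}=\frac{p+A+1}9,\qquad n_{02}=\frac{2p-A+9B-4}{18},\qquad
n_{01}=\frac{2p-A-9B-4}{18}.
\end{equation}
\end{proposition}

With this choice of $g$, \eqref{cyc3} becomes the system (3.1) of \cite{BH}:
\begin{equation}
\label{main}
c_j+\frac1{c_j}=-\frac{p-4}3-n_{12}h_j-n_{02}h_{j+1}-n_{01}h_{j+2},\qquad
h_j:=\frac{c_{j+1}}{c_{j+2}}+\frac{c_{j+2}}{c_{j+1}},
\end{equation}
for $j=0,1,2$. Cyclic shifts of solutions are again solutions. We put
\[
u=\sqrt p,\qquad \theta=\frac13\Arccos\frac{A}{2u},\qquad
\lambda=e^{3i\theta},\qquad J=u\lambda=\frac{A+3\sqrt3\,Bi}2,\qquad K=1+J.
\]
(The number $J$ is a cubic Jacobi sum.) Then
\begin{equation}
\label{K}
K+\Kb=A+2,\quad K-\Kb=3\sqrt3\,Bi,\quad |K|^2=p+A+1,\quad K+p-1=J\Kb,
\end{equation}
the last because $p=J\overline J$. With $\zeta=e^{2\pi i/3}$, the formulas
\eqref{nrs} give
\begin{equation}
\label{eig}
n_{12}+n_{02}+n_{01}=\frac{p-1}3,\qquad
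n_{12}+n_{02}\bar\zeta+n_{01}\zeta=\frac{A+2}6-\frac{\sqrt3}2Bi=\frac{\Kb}3 .
\end{equation}

\section{Reduction of the main problem to a cubic}
\label{sec-red}

Let $w_j=\exp\bigl(i(\theta-\frac{2\pi}3j)\bigr)$, $j=0,1,2$, be the three
cube roots of $\lambda$. Define the following real polynomials in a variable
$t$:
\begin{equation}
\label{polys}
\begin{aligned}
\sigma&=1-(p-1)t, &\qquad D&=\sigma^2-4t,\\
E&=1-|K|^2t, & M&=2-(A+2)\sigma+2|K|^2t,
\end{aligned}
\end{equation}
and
\[
F=DM+p(1-t)E^2 .
\]
We call a pair $(t,\delta)\in\bC^2$ \emph{admissible} if $F(t)=0$,
$E(t)\ne0$ and $\delta^2=D(t)\ne0$.

\begin{proposition}
\label{red}
{\rm(a)} The constant solutions of \eqref{main} are
\begin{equation}
\label{eps}
c_0=c_1=c_2=\frac{2-p\pm\sqrt{p(p-4)}}2 .
\end{equation}
{\rm(b)} For each admissible pair, the triple $c(t,\delta)$ defined by
\begin{equation}
\label{param}
c_j(t,\delta)=a+\rho\,(1-\Kb a)\,w_j+\rho\,(1-Ka)\,\wb_j,\qquad
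a=\frac{\sigma+\delta}2,\quad \rho=\frac{\delta}{uE},
\end{equation}
is a non-constant solution of \eqref{main}, and
$c_j(t,-\delta)=1/c_j(t,\delta)$.

\noindent{\rm(c)} Every non-constant solution is a cyclic shift of some
$c(t,\delta)$, and both the admissible pair and the shift are unique.
\end{proposition}

We first change coordinates. The vectors $(1)_j$, $(w_j)_j$, $(\wb_j)_j$ are
eigenvectors of the shift $j\mapsto j+1$, with eigenvalues
$1,\bar\zeta,\zeta$. Hence any two triples $c,c'\in\bC^3$ can be written
uniquely as
\[
c_j=a+bw_j+d\,\wb_j,\qquad c'_j=a'+b'w_j+d'\,\wb_j .
\]

\begin{lemma}
\label{fourier}
Put $t=aa'$, $P=\bar\lambda dd'$ and $Q=\lambda bb'$. Then $c$ is a solution
of \eqref{main} with $c'_j=1/c_j$ for all $j$ if and only if
\begin{align}
bd'+b'd&=1-t, & ab'+a'b&=-P, & ad'+a'd&=-Q, \label{prod}\\
a+a'&=\sigma(t), & b+b'&=-\Kb P, & d+d'&=-KQ. \label{sum}
\end{align}
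\end{lemma}

\begin{proof}
Since $w_j^2=\lambda\wb_j$ and $\wb_j^{\,2}=\bar\lambda w_j$,
\[
c_jc'_j=(t+bd'+b'd)+(ab'+a'b+P)w_j+(ad'+a'd+Q)\wb_j .
\]
So \eqref{prod} says that $c_jc'_j=1$ for all $j$. Assume this. Then
\[
1+h_j=c_jc'_j+c_{j+1}c'_{j+2}+c_{j+2}c'_{j+1}
=3\,(aa'+bb'w_j^2+dd'\,\wb_j^{\,2})=3\,(t+Pw_j+Q\wb_j),
\]
because each mixed term acquires the factor $1+\zeta+\bar\zeta=0$. By
\eqref{eig}, the right-hand side of the first equation in \eqref{main} is
therefore
\[
-\frac{p-4}3-\frac{p-1}3(3t-1)-\Kb Pw_j-KQ\wb_j
=\sigma(t)-\Kb Pw_j-KQ\wb_j .
\]
Comparison with $c_j+c'_j$ gives \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
We solve \eqref{prod} and \eqref{sum}.

(a) If $c$ is constant, then $b=d=0$, so $P=Q=0$. Conversely, if $P=Q=0$, then
$b+b'=bb'=0$ and $d+d'=dd'=0$, so $b=b'=d=d'=0$ and $c$ is constant. The
remaining equations are $aa'=1$ and $a+a'=2-p$, which give \eqref{eps}.

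For (b) and (c) we need a few identities. Whenever $aa'=t$ and
$a+a'=\sigma(t)$, we have $(a-a')^2=D$, and by \eqref{K}
\begin{gather}
(1-Ka)(1-Ka')=1-K+K(K+p-1)t=-JE, \label{id1}\\
(1-\Kb a)(1-\Kb a')=1-\Kb+\Kb(\Kb+p-1)t=-\overline JE, \label{id2}\\
(1-\Kb a)(1-Ka')+(1-\Kb a')(1-Ka)=M. \label{id3}
\end{gather}

(c) Let $c$ be a non-constant solution, so that $(P,Q)\ne(0,0)$, and put
$\delta=a-a'$. Regard the last two equations of \eqref{prod} and the last two
of \eqref{sum} as linear systems for $(b,b')$ and $(d,d')$. They imply
\begin{equation}
\label{lin}
\begin{aligned}
\delta b&=(1-\Kb a)P, &\qquad \delta b'&=-(1-\Kb a')P,\\
\delta d&=(1-Ka)Q, & \delta d'&=-(1-Ka')Q,
\end{aligned}
\end{equation}
and they are equivalent to \eqref{lin} when $\delta\ne0$. If $\delta$ were
$0$, then $2a=1-(p-1)a^2$, so $a$ would be real. As $K$ is not real,
\eqref{lin} would then force $P=Q=0$. Thus $D=\delta^2\ne0$.

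Multiplying the two equations in each row of \eqref{lin}, and using
\eqref{id1}, \eqref{id2} and $J=u\lambda$, we get
\[
DQ=uEP^2,\qquad DP=uEQ^2 .
\]
Hence $E$, $P$ and $Q$ are all non-zero. With $R=D/(uE)$ these equations read
$RQ=P^2$ and $RP=Q^2$, so $P^3=R^3$. The shift $c_j\mapsto c_{j+1}$ fixes $a$
and $a'$, hence $t$, $\delta$ and $R$, and it multiplies $P$ by $\zeta^2$. So
exactly one of the three shifts of $c$ has $P=R$, and then also $Q=R$. For this
shift \eqref{lin} becomes, with $\rho=R/\delta=\delta/(uE)$,
\begin{equation}
\label{bd}
b=\rho(1-\Kb a),\quad b'=-\rho(1-\Kb a'),\quad
d=\rho(1-Ka),\quad d'=-\rho(1-Ka').
\end{equation}
By \eqref{id3} we now have $bd'+b'd=-\rho^2M=-DM/(pE^2)$, so the first
equation of \eqref{prod} says precisely that $F(t)=0$. Thus $(t,\delta)$ is
admissible and the shifted solution is $c(t,\delta)$.

(b) Conversely, let $(t,\delta)$ be admissible. Put $a=(\sigma+\delta)/2$ and
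$a'=(\sigma-\delta)/2$, so that $aa'=t$ and $a+a'=\sigma$, and define
$b,b',d,d'$ by \eqref{bd}. By \eqref{id1} and \eqref{id2},
\[
P=Q=uE\rho^2=\rho\delta=R\ne0 .
\]
So \eqref{lin} holds, and with it the four linear equations. The first
equation of \eqref{prod} holds because $F(t)=0$. Hence $c(t,\delta)$ is a
non-constant solution. Changing the sign of $\delta$ interchanges $(a,b,d)$
and $(a',b',d')$, that is, $c$ and its reciprocal.

Finally, the uniqueness in (c) holds because every shift of $c(t,\delta)$ has
$aa'=t$ and $a-a'=\delta$, while the three shifts have different values of $P$.
\end{proof}

\section{Solution of the main problem}
\label{sec-sol}

In addition to $u$ and $\theta$, we use the abbreviations
\begin{gather*}
v=\sqrt{p+4A+16},\qquad S=\sqrt{4+u-v}\,\sqrt{4-u+v},\qquad
T=\sqrt{u+v+4}\,\sqrt{u+v-4},\\
\Delta_1=p^2-3p-A,\qquad \Delta_2=u^2+uv+2,\qquad \Delta_3=u^2-uv+2 .
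\end{gather*}

\begin{theorem}[Bj\"orck and Haagerup]
\label{thm}
The system \eqref{main} has exactly $20$ solutions. Two of them are the
constant solutions \eqref{eps}. The other $18$ are
\[
(c_k,c_{k+1},c_{k+2})\quad\mbox{and}\quad
\Bigl(\frac1{c_k},\frac1{c_{k+1}},\frac1{c_{k+2}}\Bigr),\qquad k=0,1,2,
\]
where $c$ is one of the three triples $c^{(\nu)}$, $\nu=1,2,3$, given by
\begin{equation}
\label{trig}
c^{(\nu)}_j=\alpha^{(\nu)}+\beta^{(\nu)}\cos\Bigl(\theta-\frac{2\pi}3j\Bigr)
+\gamma^{(\nu)}\sin\Bigl(\theta-\frac{2\pi}3j\Bigr)
\end{equation}
with
\begin{equation}
\label{sol1}
\left\{\begin{aligned}
2\Delta_1\alpha^{(1)}&=pA-2p-2A+3\sqrt3\,Bu\sqrt{p-4}\;i,\\
2\Delta_1\beta^{(1)}&=-(A+2)u(p-4)-3\sqrt3\,B(p-2)\sqrt{p-4}\;i,\\
2\Delta_1\gamma^{(1)}&=-3\sqrt3\,Bu(p-4)+(pA-2p-2A)\sqrt{p-4}\;i,
\end{aligned}\right.
\end{equation}
\begin{equation}
\label{sol2}
\left\{\begin{aligned}
\Delta_2\alpha^{(2)}&=-\tfrac12(u^2-uv-4)+\tfrac i2uS,\\
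\Delta_2\beta^{(2)}&=(A+2)u+\tfrac i4(u^2+uv+4)S,\\
\Delta_2\gamma^{(2)}&=3\sqrt3\,Bu+\tfrac i4(u^2-uv-4)T,
\end{aligned}\right.
\end{equation}
\begin{equation}
\label{sol3}
\left\{\begin{aligned}
\Delta_3\alpha^{(3)}&=-\tfrac12(u^2+uv-4)-\tfrac12uT,\\
\Delta_3\beta^{(3)}&=(A+2)u-\tfrac14(u^2-uv+4)T,\\
\Delta_3\gamma^{(3)}&=3\sqrt3\,Bu+\tfrac14(u^2+uv-4)S.
\end{aligned}\right.
\end{equation}
The $12$ solutions arising from $c^{(1)}$ and $c^{(2)}$ are unimodular, and
the other $8$ are real.
\end{theorem}

\begin{remark}
\label{welldef}
These formulas are well defined. From $4p=A^2+27B^2$ we get
$pv^2=(p+2A)^2+108B^2$. So $v>0$ and $uv>|p+2A|$, and the two numbers
\begin{equation}
\label{ST}
S^2=16-(u-v)^2=2(uv-p-2A),\qquad T^2=(u+v)^2-16=2(uv+p+2A)
\end{equation}
are positive. Thus $|u-v|<4<u+v$, the numbers $S$ and $T$ are positive, and
$ST=12\sqrt3\,B$. Moreover $\Delta_1\ge4p-A>0$ since $p\ge7$, and clearly
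$\Delta_2>0$. Finally $\Delta_2\Delta_3=-4(pA+3p-1)\ne0$, since
$pA+3p-1\equiv-1\pmod p$.
\end{remark}

In view of Proposition \ref{red}, it remains to find the zeros of $F$.

\begin{lemma}
\label{factor}
We have
\begin{equation}
\label{key}
D+tM=\bigl(1-(p+1)t\bigr)E
\end{equation}
and $F=(M+pE)(D+ptE)$. The zero of the first factor is $t_1=(p-A)/\Delta_1$,
and the zeros of the second are $t_2=2/\Delta_2$ and $t_3=2/\Delta_3$.
\end{lemma}

\begin{proof}
Written out, the polynomials in \eqref{polys} are
\[
D=1-2(p+1)t+(p-1)^2t^2,\qquad E=1-(p+A+1)t,\qquad M=(pA+4p+A)t-A .
\]
Both sides of \eqref{key} equal $1-(2p+A+2)t+(p+1)(p+A+1)t^2$. Hence
\[
(M+pE)(D+ptE)=DM+pE\,(D+tM+ptE)=DM+p(1-t)E^2=F .
\]
The factors are $M+pE=p-A-\Delta_1t$ and
\[
D+ptE=1-(p+2)t-(pA+3p-1)t^2
=\bigl(1-\tfrac12\Delta_2t\bigr)\bigl(1-\tfrac12\Delta_3t\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
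We evaluate the relevant quantities at $t=t_\nu$, writing $\Delta=\Delta_\nu$.
The values of $\sigma$ and $E$ in the table below follow by substitution, using
$4p-A^2=27B^2$ and \eqref{ST}. In particular $E\ne0$. One of the ratios $M/E$
and $D/E$ is given by the vanishing factor of $F$, and the other then by
\eqref{key}:
\[
\frac ME=-p,\quad \frac DE=1-t\quad(\nu=1);\qquad\qquad
\frac DE=-pt,\quad \frac ME=\frac1t-1\quad(\nu=2,3).
\]
This gives the rows for $2+M/E$, for $R=D/(uE)$ and for $D$. In the last two
rows we choose a square root $\delta$ of $D$ and compute $\rho=\delta/(uE)$,
using $ST=12\sqrt3\,B$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|}\hline
 & \nu=1 & \nu=2 & \nu=3\\ \hline
\Delta t & p-A & 2 & 2\\
\Delta\sigma & pA-2p-2A & -(u^2-uv-4) & -(u^2+uv-4)\\
\Delta E & -27B^2 & \frac12S^2 & -\frac12T^2\\
2+M/E & 2-p & \frac12(u^2+uv+4) & \frac12(u^2-uv+4)\\
\Delta R & u(p-4) & -2u & -2u\\
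\Delta^2D & -27B^2p(p-4) & -pS^2 & pT^2\\
\Delta\delta & 3\sqrt3\,Bu\sqrt{p-4}\;i & iuS & -uT\\
3\sqrt3\,B\rho & -i\sqrt{p-4} & \frac i2T & \frac12S\\ \hline
\end{array}
\]

\emph{The number of solutions.} The table shows that $DE\ne0$ at all three
zeros. The zeros are distinct, since $D$ is positive only at $t_3$, and
$E(t_1)<0<E(t_2)$. So there are exactly six admissible pairs
$(t_\nu,\pm\delta)$. By Proposition \ref{red} there are exactly
$2+6\cdot3=20$ solutions, and the non-constant ones are the shifts of the
triples $c^{(\nu)}:=c(t_\nu,\delta)$ and of their reciprocals.

\emph{The formulas.} By \eqref{K}, the triple \eqref{param} has the form
\eqref{trig} with $\alpha=a$, $\beta=\rho\,(2-(A+2)a)$ and
$\gamma=-3\sqrt3\,B\rho a$. Insert $a=(\sigma+\delta)/2$, and use
$\rho\delta=R$ together with the identity $4-(A+2)\sigma=M+2E$ from
\eqref{polys}. We obtain
\begin{equation}
\label{abg}
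\alpha=\frac{\sigma+\delta}2,\qquad
\beta=-\frac{A+2}2R+\Bigl(2+\frac ME\Bigr)\frac{\delta}{2u},\qquad
\gamma=-\frac{3\sqrt3\,B}2\,(R+\rho\sigma).
\end{equation}
Substituting the three columns of the table gives \eqref{sol1}, \eqref{sol2}
and \eqref{sol3}, term by term.

\emph{Unimodular and real solutions.} Each $t_\nu$ is real. So \eqref{abg}
shows that $c_j(t_\nu,\pm\delta)=X_j\pm Y_j\delta$ with real $X_j$ and $Y_j$,
and by Proposition \ref{red}(b) the product of these two numbers is 1. For
$\nu=1,2$ the number $\delta$ is purely imaginary, so they are complex
conjugates and $|c_j|=1$. For $\nu=3$ the number $\delta$ is real, and so are
the $c_j$. The constant solutions are real because $p>4$. No solution is both
real and unimodular, since none of the 20 equals its own reciprocal.
\end{proof}

\begin{remark}
For $c=c(t,\delta)$ we have $P=Q=R$, so the proof of Lemma \ref{fourier} gives
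\[
h_j=3t-1+6R\cos\Bigl(\theta-\frac{2\pi}3j\Bigr).
\]
Together with the table, this recovers \cite[Proposition 3.1]{BH}, on which
the original proof rests. It also shows directly why the same angle $\theta$
occurs in all three cases.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} Y.~Benoist, \emph{Fourier transform in cyclic groups},
arXiv:2406.11529 (2024).

\bibitem{BEW} B.~C.~Berndt, R.~J.~Evans and K.~S.~Williams, \emph{Gauss and
Jacobi Sums}, Wiley, 1998.

\bibitem{Bj} G.~Bj\"orck, \emph{Functions of modulus 1 on $\bZ_n$ whose
Fourier transforms have constant modulus, and ``cyclic $n$-roots''}, in Recent
Advances in Fourier Analysis and its Applications, Kluwer, 1990, 131--140.

\bibitem{BH} G.~Bj\"orck and U.~Haagerup, \emph{All cyclic $p$-roots of index
3, found by symmetry-preserving calculations}, arXiv:0803.2506 (2008).

\bibitem{FI} K.~Fallon and J.~W.~Iverson, \emph{Conference signals:
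Applications, existence, and constructions}, arXiv:2610.09169 (2026).

\bibitem{Ga} C.~F.~Gauss, \emph{Disquisitiones Arithmeticae}, Leipzig, 1801.

\bibitem{Ha} U.~Haagerup, \emph{Cyclic $p$-roots of prime length $p$ and
related complex Hadamard matrices}, arXiv:0803.2629 (2008).

\bibitem{HJ} P.~de la Harpe and V.~F.~R.~Jones, \emph{Paires de
sous-alg\`ebres semi-simples et graphes fortement r\'eguliers}, C.~R.~Acad.
Sci. Paris \textbf{311} (1990), 147--150.

\bibitem{MW} A.~Munemasa and Y.~Watatani, \emph{Paires orthogonales de
sous-alg\`ebres involutives}, C.~R.~Acad. Sci. Paris \textbf{314} (1992),
329--331.

\bibitem{Sz} F.~Sz\"oll\H{o}si, \emph{Construction, classification and
parametrization of complex Hadamard matrices}, Ph.D. thesis, arXiv:1110.5590
(2011).

\end{thebibliography}
\end{document}
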